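# Exact cavity quantum interferences with a three-level atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven ladder-type atom whose two transitions couple to one leaking cavity mode is known to decouple from that mode within the secular approximation. We treat the full master equation and find the necessary and sufficient conditions for the interference to be exact. Under these conditions a dressed cavity mode relaxes to its vacuum from any initial state, at any driving and coupling strength. All multiphoton probabilities then vanish, and the mean photon number is at most $G^2/(G^2+\Omega^2)$, where $G$ and $\Omega$ are the total coupling and Rabi frequency. We prove that a strictly empty cavity is impossible and that the order $G^2/\Omega^2$ is optimal. For a long-lived upper level, the cavity emission per scattered photon falls below that of the known scheme by a factor that diverges in the good-cavity limit.

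## I. Introduction

Interference between transition pathways can remove lines from the emission spectrum of an atom [1,2]. In a resonator it can quench the fluorescence [3] or the output field [4]. Ceban and Macovei [5] studied a resonantly driven ladder atom with both transitions coupled to a cavity tuned to an outer fluorescence sideband. They found that the cavity is empty when the couplings and Rabi frequencies satisfy $g_1/g_2=\Omega_2/\Omega_1$, although the atom keeps scattering light. Ceban added the dependence on the laser phases [6]. Both works use the secular approximation, which requires the couplings and decay rates to be small compared with the Rabi frequencies.

Interference can also remove the two-photon amplitude of a weakly driven cavity [7]. Abd-Rabbou and Qiao [8] showed that, for a driven cavity with excitation-conserving coupling, $g^{(2)}(0)$ then vanishes at most as a finite power of the photon number. They also found that quantum jumps limit this power in a three-level ladder. Beyond weak driving, Lu and Lü [9] obtained a bright, nearly perfect blockade from two modes and a strong three-body interaction. An exact blockade is known for Kerr resonators with an effective nonlinear drive [10].

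Here we ask how much of the decoupling in Ref. [5] can be made exact. At the operating point of that work every Fock state is in fact populated, and we bound the residual photon number from below. The same model has a different interference, with the opposite relative sign of the couplings, which holds to all orders and survives every quantum jump. We prove that it is the only way to empty any Fock state of the cavity. It also gives a bound on the photon number that does not depend on how fast the atom scatters on its lower transition.

Section II introduces the model and derives the exact relations that we need. Section III states and proves the three results, and Section IV summarizes them.

## II. Theoretical framework

We use the system of Ref. [5], with both lasers at frequency $\omega_L$ but not necessarily resonant. In the frame rotating at $\omega_L$, with $\hbar=1$ and $S_{ij}=|i\rangle\langle j|$,

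$$
\begin{aligned}
H&=\delta\,a^\dagger a+H_A+H_I, & H_I&=a^\dagger A+A^\dagger a,\\
H_A&=\Delta_2S_{22}+\Delta_3S_{33}+J+J^\dagger,\\
J&=\Omega_1S_{12}+\Omega_2S_{23}, & A&=g_1S_{12}+g_2S_{23}.
\end{aligned}\tag{1}
$$

The detunings are $\delta=\omega_c-\omega_L$, $\Delta_2=\omega_{21}-\omega_L$ and $\Delta_3=\omega_{31}-2\omega_L$. We choose the phases of the levels and of $a$ so that $\Omega_{1,2}>0$ and $g_1$ is real. The relative phase of the lasers then appears in $g_2$. The master equation is

$$
\dot\rho=-iK\rho+i\rho K^\dagger+\sum_\nu L_\nu\rho L_\nu^\dagger,\qquad K=H-\frac i2\sum_\nu L_\nu^\dagger L_\nu, \tag{2}
$$

with jump operators $L_\nu=\sqrt\kappa\,a,\ \sqrt{\gamma_{21}}\,S_{12},\ \sqrt{\gamma_{32}}\,S_{23}$. All three rates and both couplings are nonzero. We make no further approximation.

We write $|j,n\rangle$ for level $j$ with $n$ photons, $p_n$ for the photon distribution, $\bar n=\langle a^\dagger a\rangle$ and $P_j=\langle S_{jj}\rangle$. The Heisenberg generator of Eq. (2) is $\mathcal L$, and that of the atom alone is $\mathcal L_A=i[H_A,\cdot\,]+\mathcal D$. We also put

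$$
\begin{gathered}
\Omega^2=\Omega_1^2+\Omega_2^2,\qquad G^2=|g_1|^2+|g_2|^2,\qquad \mu=\frac{G^2}{G^2+\Omega^2},\\
D=\delta-\frac{i\kappa}2,\qquad E=\Delta_3-\frac{i\gamma_{32}}2,\qquad \eta=\frac{2|D-E|}{\kappa}.
\end{gathered}
$$

Thus $\eta$ measures the mismatch between the complex energies of a cavity photon and of the upper level.

We first check that the averages used below exist. Since $\|A\|\le G$, the moments $m_l=\langle a^{\dagger l}a^l\rangle$ obey

$$
\dot m_l\le-l\kappa\,m_l+2lG\sqrt{m_l\,m_{l-1}}. \tag{3}
$$

This holds with any Fock cutoff, so the resulting bounds survive its removal. By induction on $l$, an initial state with at most $M$ photons has $m_l(t)\le\max(M,4G^2/\kappa^2)^l$ and $\limsup_{t\to\infty}m_l\le(2G/\kappa)^{2l}$. Time averaging then gives a stationary state. States with finitely many photons are dense, and the evolution contracts the trace norm, so every stationary state has $m_l\le(2G/\kappa)^{2l}$. In both cases $\langle z^{a^\dagger a}\rangle=\sum_l(z-1)^lm_l/l!$ is finite for all $z>1$.

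Now impose the interference condition

$$
g_1\Omega_1+g_2\Omega_2=0. \tag{4}
$$

Then $g_1=c\,\Omega_2$ and $g_2=-c\,\Omega_1$, with $c$ real and $c^2=G^2/\Omega^2$. We introduce the dressed cavity mode

$$
B=a-c\,S_{13}, \tag{5}
$$

which resembles a dark-state polariton [11] in form. It commutes with all three jump operators. Direct calculation gives $[a,K]=Da+A$ and

$$
[S_{13},K]=ES_{13}+(\Omega_2S_{12}-\Omega_1S_{23})+a\,(g_2S_{12}-g_1S_{23}).
$$

The two terms in parentheses equal $A/c$ and $-cJ$. The source term $A$ therefore cancels from $[B,K]$. Moreover $JS_{13}=0$, so $Ja=JB$, and

$$
BK=(K+D+c^2J)\,B+c\,(D-E)\,S_{13}. \tag{6}
$$

The term $c^2J$ is the back-action of the cavity on the atom. It is not Hermitian and need not be small, but a change of norm controls it. Let

$$
\lambda=\sqrt{1+c^2},\qquad N=a^\dagger a+S_{22}+2S_{33},\qquad C=\lambda^NB.
$$

The driving part of $K+c^2J$ is $J^\dagger+\lambda^2J$, and the rest commutes with $N$. Conjugation by $\lambda^N$ turns the driving part into the Hermitian operator $\lambda(J^\dagger+J)$. Hence

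$$
CK=(K'+D)\,C+c\,(D-E)\lambda^NS_{13},\qquad CL_\nu=\lambda^{-1}L_\nu C, \tag{7}
$$

where $K'$ is $K$ with $\Omega_{1,2}$ replaced by $\lambda\Omega_{1,2}$. Inserting Eq. (7) into Eq. (2), we find for $u=\langle C^\dagger C\rangle$

$$
\dot u=-\kappa u-(1-\lambda^{-2})\sum_\nu\langle C^\dagger L_\nu^\dagger L_\nu C\rangle+2\,\mathrm{Im}\big[c\,(D-E)\langle C^\dagger\lambda^NS_{13}\rangle\big].
$$

The middle term is nonpositive, so the Cauchy–Schwarz inequality gives

$$
\dot u\le-\kappa u+\kappa\eta|c|\sqrt{uw},\qquad w=\langle\lambda^{2a^\dagger a}S_{33}\rangle. \tag{8}
$$

To bound $w$, use $\lambda^{2n}\le1+c^2n\lambda^{2(n-1)}$. Because $S_{33}B=S_{33}a$, we have $C^\dagger S_{33}C=\lambda^4a^\dagger\lambda^{2a^\dagger a}a\,S_{33}$. Therefore

$$
w\le P_3+c^2\lambda^{-4}u. \tag{9}
$$

Finally, we need an expression for $\bar n$ that does not assume Eq. (4). Define an atomic operator $X$ by

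$$
(\mathcal L_A+i\delta-\kappa/2)\,X=-iA. \tag{10}
$$

Since $e^{\mathcal L_At}$ is a contraction, the map on the left has an inverse of norm at most $2/\kappa$. The operator $F=a-X$ satisfies

$$
\mathcal LF=-i\delta F-\frac\kappa2(a+X)-i[H_I,X].
$$

We use Lindblad's identity [12],

$$
\mathcal L(F^\dagger F)=(\mathcal LF)^\dagger F+F^\dagger\mathcal LF+\sum_\nu[L_\nu,F]^\dagger[L_\nu,F].
$$

Its average vanishes in a stationary state, which gives

$$
\begin{aligned}
\kappa\bar n&=\kappa\langle X^\dagger X\rangle+\sum_\nu\big\langle[L_\nu,X]^\dagger[L_\nu,X]\big\rangle+R,\\
R&=2\,\mathrm{Im}\big\langle(a^\dagger-X^\dagger)\big(a^\dagger[A,X]+a[A^\dagger,X]\big)\big\rangle.
\end{aligned}\tag{11}
$$

The sum describes heating of the cavity by spontaneous emission events.

## III. Results and Discussion

The first result is the exact decoupling, together with a bound that needs no matching of linewidths.

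**Result 1.** *Let Eq. (4) hold.*

*(a) Suppose that $\eta=0$, that is,*

$$
\omega_c+\omega_L=\omega_{31},\qquad\kappa=\gamma_{32}. \tag{12}
$$

*Then every initial state converges to the same stationary state. This state is supported on*

$$
\mathcal V=\ker B=\mathrm{span}\{|1,0\rangle,|2,0\rangle,|v\rangle\},\qquad|v\rangle=\frac{|3,0\rangle+c\,|1,1\rangle}{\lambda}.
$$

*Consequently, for all $G$, $\Omega$, $\Delta_2$ and $\gamma_{21}$,*

$$
p_n=0\quad(n\ge2),\qquad\bar n=\mu\,\rho_{vv}\le\frac{G^2}{G^2+\Omega^2}. \tag{13}
$$

*(b) If $\eta\mu<1$, every stationary state obeys*

$$
\bar n\le\frac{G^2}{\Omega^2}\,P_3\left(1+\frac{\eta}{\sqrt{1-\eta^2\mu^2}}\right)^{2}. \tag{14}
$$

*Proof.* (a) For a vector with amplitudes $\psi_{j,n}$,

$$
(B\psi)_{j,n-1}=\sqrt n\,\psi_{j,n}\quad(j=2,3),\qquad(B\psi)_{1,n-1}=\sqrt n\,\psi_{1,n}-c\,\psi_{3,n-1}.
$$

This identifies $\ker B$. Let $\Pi$ be the projector onto it. We bound each amplitude orthogonal to $\mathcal V$ by components of $B\psi$:

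- The amplitude along $(|1,1\rangle-c|3,0\rangle)/\lambda$ is $(B\psi)_{1,0}/\lambda$.
- For $j=2,3$ and $n\ge1$, $|\psi_{j,n}|\le|(B\psi)_{j,n-1}|$.
- For $n\ge2$, $|\psi_{1,n}|^2\le\lambda^2\big(|(B\psi)_{1,n-1}|^2+|(B\psi)_{3,n-2}|^2\big)$, and both components on the right have $N\ge1$.

Adding these bounds gives $1-\Pi\le2C^\dagger C$. For an initial state with finitely many photons, Eq. (8) with $\eta=0$ then yields

$$
\langle1-\Pi\rangle_t\le2u(0)\,e^{-\kappa t}. \tag{15}
$$

By Eq. (6) and $[B,L_\nu]=0$, the space $\mathcal V$ is invariant under $K$ and all jumps. The support of a stationary state on $\mathcal V$ is itself invariant under the jumps, as recalled in the next proof. It therefore contains $|1,0\rangle$. If there were two such states, the positive and negative parts of their difference would be stationary and have orthogonal supports, which is impossible.

A finite-dimensional Lindblad equation with a unique stationary state converges to it from every initial state [13]. Equation (15) and contraction of the trace norm extend this convergence to states with finitely many photons, and by density to all states.

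(b) In a stationary state, Eqs. (8) and (9) give $u\le\eta^2c^2P_3+\eta^2\mu^2u$. Since $a=B+cS_{13}$ and $B^\dagger B\le C^\dagger C$, we also have $\sqrt{\bar n}\le\sqrt u+|c|\sqrt{P_3}$. Together these give Eq. (14). ∎

The mechanism is as follows. The state $|2,1\rangle$ can be reached from $|3,0\rangle$ by cavity emission and from $|1,1\rangle$ by laser absorption. In $|v\rangle$ the two amplitudes add up to $(g_2+c\,\Omega_1)/\lambda=0$. Equation (12) keeps the relative phase and weight of the two components fixed, and no jump leads out of $\mathcal V$.

The proof is unchanged by dephasing of level $|2\rangle$, because $S_{22}$ commutes with $B$ and $N$. It also tolerates a direct decay $|3\rangle\to|1\rangle$, provided $\gamma_{32}$ in $E$ and in Eq. (12) is replaced by the total width of $|3\rangle$. There is no conflict with Ref. [8], whose bound assumes a drive on the cavity itself.

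Part (b) shows that the suppression of $\bar n$ does not need the linewidths to be equal. If $\delta=\Delta_3$, $\gamma_{32}\le2\kappa$ and $G\le\Omega$, then $\eta\le1$ and $\mu\le1/2$. Hence $\bar n\le5G^2/\Omega^2$, however large $\gamma_{21}/\kappa$ may be.

On $\mathcal V$ the system is exactly a three-level ladder with energies $0,\Delta_2,\delta$ and Rabi frequencies $\Omega_1$ and $\tilde\Omega=\lambda\Omega_2$. The state $|v\rangle$ decays to $|2,0\rangle$ at rate $(1-\mu)\kappa$ and to $|1,0\rangle$ at rate $\mu\kappa$. For $\Delta_2=\delta=0$, put $\rho_{1v}=x$, $\rho_{12}=iy$ and $\rho_{2v}=iz$. The stationary Bloch equations are

$$
\begin{gathered}
2\tilde\Omega z=\kappa\rho_{vv},\qquad2\Omega_1y=\gamma_{21}\rho_{22}+\mu\kappa\rho_{vv},\qquad\tfrac\kappa2x=\Omega_1z-\tilde\Omega y,\\
\tfrac{\gamma_{21}+\kappa}2z=\tilde\Omega(\rho_{22}-\rho_{vv})-\Omega_1x,\qquad\tfrac{\gamma_{21}}2y=\Omega_1(\rho_{11}-\rho_{22})+\tilde\Omega x.
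\end{gathered}
$$

With $\xi=\rho_{22}/\rho_{vv}$, their normalized solution gives

$$
\bar n=\mu\left[2\xi+\frac{(\gamma_{21}\xi+\mu\kappa)(\gamma_{21}\kappa+4\tilde\Omega^2)}{4\kappa\Omega_1^2}\right]^{-1},\qquad
\xi=\frac{\kappa\,[4\Omega^2+\kappa(\kappa+\gamma_{21})]}{4\tilde\Omega^2(\kappa+\gamma_{21})}. \tag{16}
$$

As $\kappa=\gamma_{32}\to0$, this tends to $\mu\Omega_1^2/(\Omega^2+g_1^2)$. The limit is small for $G\ll\Omega$, and it approaches one for $\Omega_2\ll|g_1|\ll\Omega_1$. The same interference thus covers a nearly empty cavity and a nearly pure one-photon state, with $g^{(2)}(0)=0$ throughout. In Ref. [9], by comparison, perfect purity is reached only asymptotically.

The second result shows that Result 1 is the strongest exact suppression the model allows.

**Result 2.** *Consider any stationary state, for arbitrary parameters.*

*(a) One has $\bar n>0$. If $p_n=0$ for some $n$, then Eqs. (4) and (12) hold.*

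*(b) Let $q=(|g_1|^2P_2+|g_2|^2P_3)/G^2$. Let $\Theta=W+|\delta|+(\kappa+\gamma_{21}+\gamma_{32})/2$, where $W$ is the difference between the extreme eigenvalues of $H_A$. Then*

$$
\bar n\ge\frac{q^2G^2}{(\Theta+G)^2}. \tag{17}
$$

*Proof.* (a) If $p_n=0$, all coherences involving $n$ photons vanish. The equation $\dot p_n=0$ then reads $\kappa(n+1)p_{n+1}=0$. By induction, the support $\mathcal S$ of $\rho$ has a largest photon number $M$.

We recall the standard invariance of the support [14]. For $\phi\perp\mathcal S$, the equation $\langle\phi|\dot\rho|\phi\rangle=0$ gives $\rho L_\nu^\dagger\phi=0$. The equation $\langle\phi|\dot\rho=0$ then gives $\langle\phi|K\rho=0$. So $K$ and all $L_\nu$ map $\mathcal S$ into itself.

Write $\psi\in\mathcal S$ as $\sum v_{j,n}\,a^{\dagger n}|j,0\rangle$. The coefficients of $K\psi$ with $M+1$ photons are $g_1v_{2,M}$ and $g_2v_{3,M}$. Hence $v_{2,M}=v_{3,M}=0$ throughout $\mathcal S$, and some $\psi\in\mathcal S$ has $v_{1,M}\ne0$. The $(2,M)$ coefficient of $K\psi$ must vanish as well, so

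$$
\ell(\psi)\equiv\Omega_1v_{1,M}+g_2v_{3,M-1}=0\quad\text{on }\mathcal S.
$$

For $M=0$ the second term is absent and this is a contradiction. Thus $\bar n>0$.

For $M\ge1$, the $(1,M)$ and $(3,M-1)$ coefficients of $K\psi$ are

$$
MDv_{1,M}+g_1v_{2,M-1},\qquad[E+(M-1)D]\,v_{3,M-1}+\Omega_2v_{2,M-1}.
$$

Combining $\ell(K\psi)=0$ with $\ell(\psi)=0$ gives

$$
\Omega_1(D-E)\,v_{1,M}+(g_1\Omega_1+g_2\Omega_2)\,v_{2,M-1}=0\quad\text{on }\mathcal S. \tag{18}
$$

Take $\psi$ with $v_{1,M}\neq0$. The vector $S_{23}\psi\in\mathcal S$ has $(1,M)$ coefficient zero and $(2,M-1)$ coefficient $-\Omega_1v_{1,M}/g_2\ne0$. Applied to this vector, Eq. (18) gives Eq. (4). Applied to $\psi$, it then gives $D=E$.

(b) Stationarity of $\langle A^\dagger a\rangle$ gives

$$
qG^2=\langle A^\dagger A\rangle=-i\big\langle[(\mathcal L_A-i\delta-\kappa/2)A^\dagger]\,a\big\rangle+\big\langle a^\dagger a\,[A,A^\dagger]\big\rangle.
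$$

We have $\|[H_A,A^\dagger]\|\le WG$, $\|\mathcal DA^\dagger\|\le(\gamma_{21}+\gamma_{32})G/2$ and $\|[A,A^\dagger]\|\le G^2$. Hence $q\le(\Theta/G)\sqrt{\bar n}+\bar n$. For $\bar n\le1$ this implies Eq. (17). For $\bar n>1$ the bound is trivial, since $q\le1$. ∎

Suppose that $q$ is of order one, and that the couplings, detunings and rates are at most of order $\Omega$. Then no interference can bring $\bar n$ below the order $G^2/\Omega^2$, which Result 1 attains. The operating point of Refs. [5,6] has $g_1\Omega_1=+g_2\Omega_2$, so there every $p_n$ is positive.

To compare the two schemes quantitatively, we use the number of photons lost through the cavity per photon scattered on the lower transition,

$$
\beta=\frac{\kappa\bar n}{\gamma_{21}P_2}.
$$

**Result 3.** *Let $\Omega\to\infty$ with the couplings, the decay rates and $\theta=\arctan(\Omega_2/\Omega_1)$ fixed.*

*(a) At the operating point of Ref. [5], namely $\Delta_2=\Delta_3=0$, $\delta=2\Omega$ and $g_1/g_2=\tan\theta$,*

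$$
\liminf\frac{\Omega^2}{G^2}\,\beta\ge\frac{\sin^22\theta}{12}. \tag{19}
$$

*(b) For an equidistant ladder with $\theta=\pi/4$, $g_2=-g_1$, $\delta=\Delta_3=2\Delta_2=2\Omega/\sqrt3$ and $\gamma_{32}\le2\kappa$, one has $\liminf P_2\ge1/4$ and*

$$
\limsup\frac{\Omega^2}{G^2}\,\beta\le3(1+\eta)^2\frac{\kappa}{\gamma_{21}}\le\frac{12\kappa}{\gamma_{21}}. \tag{20}
$$

*Proof.* (a) We evaluate Eq. (11). Put $s=\sin\theta$, $k=\cos\theta$, $|b\rangle=k|1\rangle+s|3\rangle$ and $|0\rangle=k|3\rangle-s|1\rangle$. Then $H_A=\Omega h$ with $h=|2\rangle\langle b|+|b\rangle\langle2|$. Its eigenstates are $|0\rangle$ and $|\pm\rangle=(|2\rangle\pm|b\rangle)/\sqrt2$, and

$$
A/G=sk\,h-s^2|0\rangle\langle2|+k^2|2\rangle\langle0|.
$$

The map $\mathcal TY=[h,Y]+2Y$ has a kernel spanned by $|-\rangle\langle+|$. Substitution shows that $\mathcal TY_0=-A/G$ for

$$
Y_0=-\frac{sk}2h+\frac{s^2}3|0\rangle\big(2\langle2|+\langle b|\big)-\frac{k^2}3\big(2|2\rangle-|b\rangle\big)\langle0|.
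$$

Thus $GY_0/\Omega$ solves Eq. (10) up to an error $O(\Omega^{-1})$. The bound $2/\kappa$ on the inverse gives $X=O(\Omega^{-1})$. Equation (10) then gives $\mathcal T(\Omega X/G-Y_0)=O(\Omega^{-1})$, so

$$
\frac\Omega GX=Y+O(\Omega^{-1}),\qquad Y=Y_0+2\zeta\,|-\rangle\langle+|, \tag{21}
$$

with a bounded coefficient $\zeta$.

We next show that $R$ is negligible. By the Cauchy–Schwarz inequality, all its terms except $\langle a^{\dagger2}Z\rangle$, with $Z=[A,X]$, are $O(\bar n/\Omega+\sqrt{\bar n}/\Omega^2)$. The frequency $2\delta=4\Omega$ exceeds every Bohr frequency of $H_A$ by at least $2\Omega$. The equation $(\mathcal L_A+2i\delta-\kappa)Z'=Z$ therefore has a solution $Z'=O(\Omega^{-2})$. Stationarity of $\langle a^{\dagger2}Z'\rangle$ gives

$$
\langle a^{\dagger2}Z\rangle=-i\big\langle a^{\dagger3}[A,Z']+a^{\dagger2}a\,[A^\dagger,Z']+2a^\dagger A^\dagger Z'\big\rangle.
$$

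Each term has $a^\dagger$ on the left, and the moments $m_l$ are bounded uniformly in $\Omega$. So this average is $O(\sqrt{\bar n}/\Omega^2)$. Equation (11) now implies $\bar n=O(\Omega^{-2})$ and $R=O(\Omega^{-3})$.

For an atomic operator $Q$, stationarity gives $\langle\mathcal L_AQ\rangle=O(\sqrt{\bar n})$. The atomic state therefore becomes diagonal in the dressed basis. Taking $Q=h$ shows that the populations of $|\pm\rangle$ become equal. Taking $Q=|0\rangle\langle0|$ shows that their limit $P$ obeys $\gamma_{21}s^2P=\gamma_{32}k^2(1-2P)$. The atomic state thus tends to

$$
P\big(|2\rangle\langle2|+|b\rangle\langle b|\big)+(1-2P)|0\rangle\langle0|,\qquad P=\frac{\gamma_{32}k^2}{\gamma_{21}s^2+2\gamma_{32}k^2}>0,
$$

and $P_2\to P$.

Of the nonnegative terms in Eq. (11), we keep only the jump $S_{12}$ and two of the matrix elements of its commutator. With $\tau=1+k^2$, Eq. (21) gives

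$$
\langle1|[S_{12},Y]|2\rangle=\frac{sk}3+\tau\zeta,\qquad\langle1|[S_{12},Y]|b\rangle=\zeta-\frac{sk}2.
$$

For any $\zeta$, the sum of their squared moduli is at least

$$
s^2k^2\,\frac{(1/3+\tau/2)^2}{1+\tau^2}\ge\frac{s^2k^2}3,
$$

where the last step uses $1\le\tau\le2$. Hence $\kappa\bar n\ge\gamma_{21}P\,(G/\Omega)^2\,[s^2k^2/3+o(1)]$, which is Eq. (19).

(b) Here $H_A-\Delta_2$ describes a spin one in a field of magnitude $2\Omega/\sqrt3$, tilted by $60^\circ$ from the quantization axis. Its three eigenstates contain level $|2\rangle$ with weights $3/8$, $1/4$ and $3/8$. Since $\bar n$ is bounded, the atomic state again becomes diagonal in this eigenbasis. Thus $\liminf P_2\ge1/4$ and $\limsup P_3/P_2\le3$. Equation (14), with $\mu\to0$ and $\eta\le1$, gives Eq. (20). ∎

In part (b) the cavity lies on an inner sideband, where resonant driving gives no destructive interference [5]. Take the same atom, the same cavity linewidth, and the same $|g_{1,2}|$ and $\Omega_1=\Omega_2$ in both schemes. The new scheme then lowers $\beta$ asymptotically by a factor of at least $\gamma_{21}/(144\kappa)$, and by at least $\gamma_{21}/(36\kappa)$ when $\kappa=\gamma_{32}$. Both factors diverge in the good-cavity limit. In the earlier scheme every spontaneous emission event can disturb the cavity field, as the sum in Eq. (11) shows. In the new one the jumps commute with the dressed mode.

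This gain is per scattered photon, and it requires a long-lived upper level, $\gamma_{32}\le2\kappa\ll\gamma_{21}$. We claim no gain in the mean photon number for $\kappa\ll\gamma_{32}$. The results are exact for Eq. (2), which itself assumes the rotating-wave approximation and Markovian damping.

## IV. Summary

We have determined when cavity quantum interference with a driven ladder atom is exact. The conditions $g_1\Omega_1+g_2\Omega_2=0$, $\omega_c+\omega_L=\omega_{31}$ and $\kappa=\gamma_{32}$ are necessary and sufficient for any Fock state to be empty in the steady state. Under them a dressed cavity mode relaxes to its vacuum and all multiphoton probabilities vanish, at any driving and coupling strength. The remaining photon number has the optimal order $G^2/\Omega^2$, and it keeps this order without linewidth matching as long as $\gamma_{32}\le2\kappa$. For a long-lived upper level, the cavity emission per scattered photon is lower than in the earlier sideband scheme by a factor of order $\gamma_{21}/\kappa$ or more.
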